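\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{d-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\mF}{\mathbf{m}_{\mathcal{F}}}
\newcommand{\sm}{\setminus}
\newcommand{\ub}{\bar u^{\rm bulk}_{x_0}}
\newcommand{\us}{\bar u^{\rm surf}_{x_0}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of integral representation in $GSBD^p$]{A short proof of the integral representation theorem for energies on $GSBD^p$}
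\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crismale, Friedrich, and Solombrino proved that a local, lower semicontinuous functional with Griffith-type growth on $GSBD^p$ is the sum of a bulk and a surface integral, with densities given by cell formulas. We give a short proof of their theorem, in every dimension and for every $1<p<\infty$. It uses neither the Korn inequality of Cagnetti, Chambolle, and Scardia nor a compactness theorem, on both of which the original proof rests. The estimates we need are derived from one-dimensional slicing by a dyadic stopping-time argument.
\end{abstract}
\maketitle

\section{Introduction}

A functional obtained by relaxation or as a $\Gamma$-limit is at first known only through abstract properties: it is local, lower semicontinuous, and a measure in the set variable. Integral representation theorems say that such a functional is an integral once it obeys suitable growth conditions. Results of this kind are classical in Sobolev spaces \cite{ButDM} and in $SBV$ \cite{BraChP}. The \emph{global method for relaxation} of {\sc Bouchitt\'e, Fonseca, Leoni, and Mascarenhas} \cite{BFLM,BFM} also identifies the densities, through Dirichlet problems on shrinking balls.

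In linear elasticity the energy of a displacement $u\colon\Omega\subset\Rd\to\Rd$ controls only the symmetric part $e(u)$ of its gradient. For a brittle material the model energy is that of Griffith,
\begin{equation}\label{eq:griffith}
\int_\Omega|e(u)|^p\dx+\hd(J_u),
\end{equation}
where $J_u$ is the jump set. Its domain is the space $GSBD^p(\Omega)$ of {\sc Dal Maso} \cite{DM}. For $d=2$, and for energies that also control the amplitude of the jumps, a representation theorem was obtained by {\sc Conti, Focardi, and Iurlano} \cite{CFI}. Energies comparable to \eqref{eq:griffith} were treated in all dimensions by {\sc Crismale, Friedrich, and Solombrino} \cite{CFS}; see \cite{FPS} for applications to homogenization.

The proof in \cite{CFS} is the only one we know of. It rests on the Korn inequality of {\sc Cagnetti, Chambolle, and Scardia} \cite{CCS}, by which a function with small jump set agrees with a Sobolev function outside a set of small perimeter. At jump points this is applied, with uniform constants, on the two sides of a $C^1$ hypersurface and combined with a Sobolev extension. The proof also uses the compactness theorem of {\sc Chambolle and Crismale} \cite{CC} and a fundamental estimate obtained by averaging over many cut-off functions.

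The purpose of this article is to prove the same theorem (Theorem~\ref{th:main}) without these tools. From the theory of $GSBD$ we take only the basic facts on slices and jump sets in \cite{DM}, recalled as (G1) and (G2) below. Everything else is standard measure theory or is proved here.

We keep the two steps of the global method.
\begin{itemize}
\item First, $u$ almost minimizes the energy on small balls around almost every point (Lemma~\ref{lem:min}). Otherwise we could lower the energy by a fixed amount by changing $u$ in finitely many tiny balls. Slicing shows that the change is small in measure, and this contradicts lower semicontinuity.
\item Second, the boundary datum $u$ can be replaced by its blow-up $\bar u$ (Lemmas~\ref{lem:bulk} and~\ref{lem:surf}). For this no Sobolev approximation of $u$ is needed. It is enough that $u-\bar u$ be small in $L^p$ on a thin annulus, outside a set of small perimeter: a single cut-off function, set to zero on that set, then joins $u$ to $\bar u$. At a jump point we put a thin band around the tangent plane into the discarded set, so that estimates are needed only on two cubes that stay away from this plane.
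\end{itemize}
Thus the only substantial ingredient is a Korn--Poincar\'e inequality on a cube with control on the perimeter of the exceptional set (Proposition~\ref{prop:KP}). The inequality is contained in \cite{CCS}; for the plane see also \cite{Fri15,Fri17}. Our main observation is that, when no bound on the full gradient is asked for, it has a direct proof. One removes the maximal dyadic cubes in which the jump set is not small. They are disjoint, so the jump set pays for their perimeters. On each remaining dyadic cube $u$ is close to a rigid motion at most points, and these rigid motions form a telescoping series.

Several ingredients come from earlier work. The estimate on a single cube, Lemma~\ref{lem:rigid}(i), is a weak form of the inequality of {\sc Chambolle, Conti, and Francfort} \cite{CCF}, which controls the volume of the exceptional set but not its perimeter. We prove it by their method of interpolating on a well-chosen simplex; compare also \cite[Lemma~2.7]{Con}. Sorting cubes by the amount of jump they contain, and comparing the rigid motions of overlapping cubes, is done in \cite{CCI,Fri17,Fri18}. The stopping time is that of Calder\'on and Zygmund. The summation over scales at a jump point follows \cite[Lemma~3.4]{CFI} and \cite[Lemma~6.1]{CFS}. Cutting along a thin band is a familiar device in the regularity theory of free discontinuity problems \cite{Dav,LLL}. Finally, the theorem involves the approximate gradient $\nabla u$, whose existence is deduced in \cite{CCS} from the Korn inequality. To be independent of that result we reprove the existence (Lemma~\ref{lem:grad}), using the argument by which monotone maps are shown to be differentiable \cite{AA,Mig}.

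Section~\ref{sec:main} states the theorem. Section~\ref{sec:prel} contains the facts on $GSBD^p$, the Korn--Poincar\'e inequality, and the cut-off argument. In Section~\ref{sec:global} we carry out the first step and deduce the theorem. The second step is done in Section~\ref{sec:bulk} for the bulk density and in Section~\ref{sec:surf} for the surface density.

\section{The integral representation result}\label{sec:main}

Throughout, $\Omega\subset\Rd$ is open and bounded and $1<p<\infty$. The open and the Borel subsets of $\Omega$ form the families $\mathcal A(\Omega)$ and $\mathcal B(\Omega)$. We write $B_\eps(x)$ for open balls, $\gamma_k$ for the volume of the unit ball of $\R^k$, and $\mathbb M^{d\times d}$ for the $d\times d$ matrices. For $u\in GSBD^p(\Omega)$, the symbols $\nabla u$, $u^\pm$, and $\nu_u$ denote the approximate gradient, the one-sided approximate limits on $J_u$, and the normal to $J_u$; see Section~\ref{sec:prel}.

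The hypotheses on $\F\colon GSBD^p(\Omega)\times\mathcal B(\Omega)\to[0,+\infty)$ are the following.
\begin{itemize}
\item[(H$_1$)] For each $u$, the set function $\F(u,\cdot)$ is a Borel measure.
\item[(H$_2$)] For each $A\in\mathcal A(\Omega)$, the functional $\F(\cdot,A)$ is lower semicontinuous under convergence in measure on $\Omega$.
\item[(H$_3$)] If $A\in\mathcal A(\Omega)$ and $u=v$ a.e.\ in $A$, then $\F(u,A)=\F(v,A)$.
\item[(H$_4$)] There are constants $0<\alpha<\beta$ such that, for all $u$ and $B$,
\[
\alpha\Big(\int_B|e(u)|^p\dx+\hd(J_u\cap B)\Big)\le\F(u,B)\le\beta\,\Gr(u,B),
\]
where $\Gr(u,B):=\int_B(1+|e(u)|^p)\dx+\hd(J_u\cap B)$.
\end{itemize}
The densities are expressed through the Dirichlet problems
\[
\mF(u,A):=\inf\{\F(v,A)\colon v\in GSBD^p(\Omega),\ v=u\text{ in a neighborhood of }\partial A\}
\]
with the affine and two-valued data
\[
\ell_{x_0,u_0,\xi}(x):=u_0+\xi(x-x_0),\qquad
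u_{x_0,a,b,\nu}(x):=\begin{cases}a&\text{if }(x-x_0)\cdot\nu>0,\\ b&\text{if }(x-x_0)\cdot\nu<0.\end{cases}
\]
Here $x_0\in\Omega$, $u_0,a,b\in\Rd$, $\xi\in\mathbb M^{d\times d}$, and $\nu\in\Sd$.

\begin{theorem}[{\cite[Theorem~2.1]{CFS}}]\label{th:main}
Let $\F$ satisfy {\rm(H$_1$)--(H$_4$)}, and set
\begin{align*}
f(x_0,u_0,\xi)&:=\limsup_{\eps\to0}\frac{\mF(\ell_{x_0,u_0,\xi},B_\eps(x_0))}{\gamma_d\,\eps^d},\\
g(x_0,a,b,\nu)&:=\limsup_{\eps\to0}\frac{\mF(u_{x_0,a,b,\nu},B_\eps(x_0))}{\gamma_{d-1}\,\eps^{d-1}}.
\end{align*}
Then, for every $u\in GSBD^p(\Omega)$ and every $B\in\mathcal B(\Omega)$,
\[
\F(u,B)=\int_Bf\big(x,u(x),\nabla u(x)\big)\dx+\int_{J_u\cap B}g\big(x,u^+(x),u^-(x),\nu_u(x)\big)\dH(x).
\]
\end{theorem}

\begin{remark}
(i) In \cite{CFS} the boundary of $\Omega$ is assumed to be Lipschitz. We do not need this, and we use (H$_2$) only for $A=\Omega$.

(ii) The proof shows that the two integrands agree almost everywhere with Borel functions of $x$, and that the upper limits defining them are limits for almost every $x$.

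(iii) The variants for $SBD^p$ and $GSBV^p$ given in \cite{CFS} are not discussed here.
\end{remark}

\section{Preliminaries}\label{sec:prel}

The letter $C$ denotes constants depending only on $d$. A \emph{rigid motion} is an affine map $a\colon\Rd\to\Rd$ with $e(a)=0$; it satisfies $(a(x)-a(y))\cdot(x-y)=0$. We write $\odot$ for the symmetrized tensor product and $|E|$ for $\Ld(E)$.

The essential boundary $\partial^*E$ consists of the points at which $E$ has neither density $0$ nor density $1$, and $P(E)=\hd(\partial^*E)$ is the perimeter; see \cite{AFP,Mag}. Recall that $P$ is countably subadditive, that $P(E\sm F)\le P(E)+P(F)$, and that intersecting a bounded set with a ball does not increase its perimeter. In particular,
\begin{equation}\label{eq:per}
P\big(E\cap(B\sm B')\big)\le2P(E)\qquad\text{for bounded $E$ and balls $B,B'$}.
\end{equation}

\subsection{$GSBD$ functions}
For $\xi\in\Sd$, $y\in\xi^\perp$, $B\subset\Omega$, and $v\colon\Omega\to\Rd$ put
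\[
B^\xi_y:=\{s\in\R\colon y+s\xi\in B\},\qquad\hat v^\xi_y(s):=v(y+s\xi)\cdot\xi .
\]
A measurable $v$ belongs to the vector space $GSBD(\Omega)$ if there is a finite Borel measure $\lambda$ such that, for every $\xi\in\Sd$, almost all slices $\hat v^\xi_y$ lie in $SBV_{\rm loc}(\Omega^\xi_y)$ and
\[
\int_{\xi^\perp}\Big(\int_{B^\xi_y}|(\hat v^\xi_y)'|\,\mathrm ds+\sum_{s\in B^\xi_y}\min\big\{|[\hat v^\xi_y](s)|,1\big\}\Big)\dH(y)\le\lambda(B)
\]
for all $B\in\mathcal B(\Omega)$. Here $[\,\cdot\,]$ denotes the jump. The set $J_v$ consists of the points $x$ at which $v$ has distinct approximate limits $v^\pm(x)\in\Rd$ in two half-spaces $\{z\colon\pm(z-x)\cdot\nu_v(x)>0\}$. We use the following properties of $v\in GSBD(\Omega)$.
\begin{itemize}
\item[(G1)] \cite[Theorems~8.1 and~9.1]{DM} There is an integrable field $e(v)$ of symmetric matrices such that, for a.e.\ $x$,
\[
\operatorname*{ap\,lim}_{z\to x}\frac{\big(v(z)-v(x)-e(v)(x)(z-x)\big)\cdot(z-x)}{|z-x|^2}=0 .
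\]
For every $\xi\in\Sd$ and $\hd$-a.e.\ $y\in\xi^\perp$, the jump points of $\hat v^\xi_y$ lie in $(J_v)^\xi_y$, and $(\hat v^\xi_y)'(s)=e(v)(y+s\xi)\xi\cdot\xi$ for a.e.\ $s$.
\item[(G2)] \cite[Theorems~5.2 and~6.2]{DM} The set $J_v$ is countably $\hd$-rectifiable. At $\hd$-a.e.\ point of any $C^1$ hypersurface in $\Omega$, the function $v$ has finite approximate limits from both sides.
\end{itemize}
The space $GSBD^p(\Omega)$ is defined by the further conditions $e(v)\in L^p$ and $\hd(J_v)<\infty$. Inclusions between jump sets are meant up to $\hd$-null sets.

By (G2), the vector $\nu_v$ is normal to $J_v$ almost everywhere, and on any countably $\hd$-rectifiable set $v$ has an approximate limit at $\hd$-a.e.\ point outside $J_v$. Hence $J_{v+w}\subset J_v\cup J_w$, and $GSBD^p(\Omega)$ is a vector space.

We also need the product rule. Let $w\in GSBD^p(\Omega)$ and $\varphi=\psi\chi_E$, where $\psi\in C^1_c(\Rd;[0,1])$, $P(E)<\infty$, and $|\nabla\psi||w|\in L^p(E\cap\Omega)$. Then $\varphi w\in GSBD^p(\Omega)$ and
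\begin{equation}\label{eq:product}
e(\varphi w)=\varphi\,e(w)+\chi_E\nabla\psi\odot w,\qquad J_{\varphi w}\subset J_w\cup\partial^*E .
\end{equation}
Indeed, on almost every line $\chi_E$ is a step function that jumps only on $\partial^*E$. By (G1) and the product rule in one variable, $\varphi w$ satisfies the definition of $GSBD(\Omega)$ with $\lambda=(|e(w)|+\chi_E|\nabla\psi||w|)\Ld+\hd\lfloor_{J_w\cup\partial^*E}$, and $e(\varphi w)$ is as stated. The inclusion holds because $\varphi$ and $w$ both have approximate limits at $\hd$-a.e.\ point of the rectifiable set $J_{\varphi w}\sm(J_w\cup\partial^*E)$.

All our estimates come from the next lemma, in which $\osc$ is the essential oscillation.

\begin{lemma}[Slicing]\label{lem:slice}
Let $w\in GSBD^p(\Omega)$, let $U\subset\Omega$ be open and convex, and let $\xi\in\Sd$ and $t>0$. Then
\[
\hd\big(\{y\in\xi^\perp\colon\osc_{U^\xi_y}\hat w^\xi_y>t\}\big)\le\hd(J_w\cap U)+\frac1t\int_U|e(w)|\dx .
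\]
\end{lemma}

\begin{proof}
The projection of $J_w\cap U$ onto $\xi^\perp$ has measure at most $\hd(J_w\cap U)$. For a.e.\ $y$ outside it, (G1) bounds the oscillation by $\int_{U^\xi_y}|e(w)|(y+s\xi)\,\mathrm ds$. Now apply Chebyshev's inequality.
\end{proof}

\subsection{A Korn--Poincar\'e inequality and the approximate gradient}
Fix $w\in GSBD^p(\Omega)$. For an open cube $Q\subset\Omega$ of side $r_Q$ and an affine map $a$ we set
\[
\tau_Q:=r_Q^{1-d}\int_Q|e(w)|\dx,\qquad\|a\|_Q:=\sup_Q|a|+r_Q|\nabla a| .
\]
We call $Q$ \emph{good} (for $w$) if $\hd(J_w\cap Q)\le\eta\,r_Q^{d-1}$. The constant $\eta=\eta(d)>0$ is fixed in the next proof.

\begin{lemma}[Rigid motions on good cubes]\label{lem:rigid}
To each good cube $Q$ one can assign a rigid motion $a_Q$ with the following properties.
\begin{itemize}
\item[(i)] $|w-a_Q|\le C\tau_Q$ in $Q$, except on a set of measure at most $2^{-d-3}|Q|$.
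\item[(ii)] If $b$ is affine and $|w-b|\le t$ on a subset of $Q$ of measure at least $2^{-d-2}|Q|$, then $\|a_Q-b\|_Q\le C(\tau_Q+t)$.
\item[(iii)] If $Q'$ is good, $r_{Q'}=r_Q/2$, and $|Q\cap Q'|\ge|Q'|/2$, then $\|a_Q-a_{Q'}\|_Q\le C(\tau_Q+\tau_{Q'})$.
\item[(iv)] If $Q=Q_0\supset Q_1\supset\cdots$ are good cubes with $r_{Q_j}=2^{-j}r_Q$, and $w$ is approximately continuous at $x\in\bigcap_j\overline{Q_j}$, then $|w(x)-a_Q(x)|\le C\sum_{j\ge0}\tau_{Q_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By scaling let $r_Q=1$. Call $(x,y)\in Q\times Q$ a \emph{bad pair} if
\[
|(w(x)-w(y))\cdot(x-y)|>\eta^{-1}\tau_Q\,|x-y| .
\]
Given $h\ne0$, apply Lemma~\ref{lem:slice} with $\xi=h/|h|$ and $t\downarrow\eta^{-1}\tau_Q$. It shows that the points $x$ for which $(x,x+h)$ is a bad pair form a set of measure at most $2\eta\sqrt d$. Integrating over $h$, we find that the bad pairs have $\mathcal L^{2d}$-measure at most $2^{d+1}\eta\sqrt d$.

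For $Y=(y_0,\dots,y_d)\in Q^{d+1}$ let $N_Y$ be the set of $x\in Q$ such that some two of the points $y_0,\dots,y_d,x$ form a bad pair. By Fubini's theorem, $\int_{Q^{d+1}}|N_Y|\,\mathrm dY\le c_1\eta$ with $c_1=c_1(d)$. Choose $c_2=c_2(d)>0$ so small that
\begin{equation}\label{eq:det}
|\det(y_1-y_0,\dots,y_d-y_0)|\ge c_2
\end{equation}
on at least half of $Q^{d+1}$, and put $\eta:=2^{-d-4}/c_1$. Then some $Y$ satisfies both \eqref{eq:det} and $|N_Y|\le2^{-d-3}$. Since $N_Y\ne Q$, none of the pairs $(y_i,y_j)$ is bad.

Let $a$ be the affine map with $a(y_i)=w(y_i)$ for all $i$. Then $|e(a)(y_i-y_j)\cdot(y_i-y_j)|\le C\tau_Q$ for all $i,j$, so $|e(a)|\le C\tau_Q$ by polarization and \eqref{eq:det}. Define the rigid motion $a_Q(x):=a(x)-e(a)(x-y_0)$, and let $z:=w-a_Q$. Then $|z(y_i)|\le C\tau_Q$. For $x\in Q\sm N_Y$ and $i=0,\dots,d$ we therefore have
\[
|z(x)\cdot(x-y_i)|\le|(w(x)-w(y_i))\cdot(x-y_i)|+C\tau_Q\le C\tau_Q .
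\]
Taking differences gives $|z(x)\cdot(y_i-y_0)|\le C\tau_Q$, and $|z(x)|\le C\tau_Q$ follows from \eqref{eq:det}.

(ii) By (i), each component $c$ of $a_Q-b$ satisfies $|c|\le s:=C\tau_Q+t$ on a subset of $Q$ of measure at least $2^{-d-3}|Q|$. If $\nabla c\ne0$, this subset lies in a slab of width $2s/|\nabla c|$. Hence $r_Q|\nabla c|\le Cs$, and then also $\sup_Q|c|\le Cs$.

(iii) By (i) we have $|w-a_{Q'}|\le C\tau_{Q'}$ on a subset of $Q\cap Q'$ of measure at least $|Q'|/4=2^{-d-2}|Q|$. Apply (ii).

(iv) We may assume that the series converges, so that $\tau_{Q_j}\to0$. For every $t>0$ and all large $j$, (ii) applies on $Q_j$ with the constant $b=w(x)$. Hence $a_{Q_j}(x)\to w(x)$. It remains to sum the bounds for $|a_{Q_j}(x)-a_{Q_{j+1}}(x)|$ given by (iii).
\end{proof}

\begin{proposition}[Korn--Poincar\'e inequality]\label{prop:KP}
Every good cube $Q$ contains a set $\omega$ such that
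\[
P(\omega)\le C\,\hd(J_w\cap Q),\qquad\|w-a_Q\|_{L^p(Q\sm\omega)}\le Cr_Q\|e(w)\|_{L^p(Q)} .
\]
\end{proposition}

\begin{proof}
Consider the open dyadic cubes obtained from $Q$ by repeated bisection. Among those that are not good, let $(q_i)_i$ be the maximal ones, and put $\omega:=\bigcup_iq_i$. The $q_i$ are pairwise disjoint, so
\[
P(\omega)\le2d\sum_ir_{q_i}^{d-1}\le\frac{2d}\eta\sum_i\hd(J_w\cap q_i)\le\frac{2d}\eta\,\hd(J_w\cap Q).
\]
Almost every $x\in Q$ lies in one dyadic cube $Q_j(x)$ of each generation $j\ge0$. Let $e_j(x)$ be the mean of $|e(w)|$ over $Q_j(x)$. If $x\notin\omega$, all these cubes are good, and Lemma~\ref{lem:rigid}(iv) gives
\[
|w-a_Q|\le Cr_Q\sum_{j\ge0}2^{-j}e_j\qquad\text{a.e.\ in }Q\sm\omega .
\]
By Jensen's inequality $\|e_j\|_{L^p(Q)}\le\|e(w)\|_{L^p(Q)}$, and the claim follows.
\end{proof}

The next lemma is known; see \cite[Corollary~5.2]{CCS}, and \cite{Fri18} for $p=2$. We include a proof so that nothing below depends on \cite{CCS}.

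\begin{lemma}[Approximate gradient]\label{lem:grad}
Every $w\in GSBD^p(\Omega)$ is approximately differentiable a.e.\ in $\Omega$, and the symmetric part of $\nabla w$ is $e(w)$.
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the set of points $x$ of approximate continuity of $w$ such that $B_{1/n}(x)\subset\Omega$ and
\[
\int_{B_r(x)}|e(w)|\,\mathrm dz+\hd(J_w\cap B_r(x))\le nr^d\qquad\text{for all }r\le1/n .
\]
These measurable sets cover almost all of $\Omega$. There is $r_n>0$ such that every cube $Q$ with $r_Q\le r_n$ and $\overline Q\cap\Omega_n\ne\emptyset$ is good and satisfies $\tau_Q\le Cnr_Q$. By Lusin's theorem it suffices to prove approximate differentiability a.e.\ in a compact set $K\subset\Omega_n$ of diameter at most $r_n/2$ on which $w$ is continuous.

Given distinct $x,y\in K$, take a cube $Q$ of side $2|x-y|$ containing both. By Lemma~\ref{lem:rigid}(iv), $|w-a_Q|\le Cn|x-y|$ at $x$ and at $y$. Since $a_Q$ is rigid,
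\[
|(w(x)-w(y))\cdot(x-y)|\le L|x-y|^2,\qquad L:=Cn .
\]
Thus $T(x):=w(x)+(L+1)x$ satisfies $|T(x)-T(y)|\ge|x-y|$ on $K$, and the inverse of $T|_K$ extends to a Lipschitz map $S\colon\Rd\to\Rd$. Let $Z$ be the set where $S$ is not differentiable or $\det\nabla S=0$. Rademacher's theorem and the area formula give $|S(Z)|=0$. If $x\in K\sm S(Z)$, then $\nabla S(T(x))$ exists and is invertible, and by the continuity of $T|_K$
\[
y-x=\nabla S(T(x))\big(T(y)-T(x)\big)+o\big(|T(y)-T(x)|\big)\qquad\text{as }K\ni y\to x .
\]
So $T|_K$ is differentiable at $x$. If $x$ is also a density point of $K$, then $w$ is approximately differentiable at $x$. The last assertion follows from (G1).
\end{proof}

\subsection{Change of boundary data}
From now on $\F$ satisfies (H$_1$)--(H$_4$). We use two remarks without further mention. First, by (H$_1$), (H$_3$), and outer regularity, $\F(u,B)=\F(v,B)$ whenever $u=v$ a.e.\ in a neighborhood of the Borel set $B$. Second, for a ball $B\subset\subset\Omega$ we may restrict the infimum in $\mF(u,B)$ to those $v$ for which $v-u$ has compact support in $B$. Indeed, by \eqref{eq:product} we can replace $v$ by $u+\chi_B(v-u)$.

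When $x_0\in\Omega$ and $\theta\in(0,\frac14)$ are fixed, we write
\[
B_\eps:=B_\eps(x_0),\qquad A_\eps:=B_\eps\sm B_{(1-\theta)\eps}.
\]
The symbol $o(\cdot)$ then refers to $\eps\to0$, and $\eps$ is tacitly assumed to be small.

\begin{lemma}[Change of boundary data]\label{lem:change}
Let $u,\bar u\in GSBD^p(\Omega)$, $x_0\in\Omega$, $k\in\{d-1,d\}$, and $M>0$. Suppose that for every $\theta\in(0,\frac14)$ there are sets of finite perimeter $R_\eps\subset A_\eps$ with
\begin{gather}
\Gr(u,A_\eps)+\Gr(\bar u,A_\eps)+P(R_\eps)\le M\theta\eps^k+o(\eps^k),\label{eq:change1}\\
\int_{A_\eps\sm R_\eps}|u-\bar u|^p\dx=o(\eps^{k+p}).\label{eq:change2}
\end{gather}
Then $\eps^{-k}\mF(u,B_\eps)$ and $\eps^{-k}\mF(\bar u,B_\eps)$ have the same lower limit and the same upper limit as $\eps\to0$.
\end{lemma}

\begin{proof}
Take $\psi\in C^1_c(B_\eps;[0,1])$ with $\psi=1$ on $B_{(1-\theta)\eps}$ and $|\nabla\psi|\le2/(\theta\eps)$. Put
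\[
\varphi:=\psi\chi_{\Rd\sm R_\eps},\qquad z:=u+\varphi(\bar u-u).
\]
Then $z=\bar u$ in $B_{(1-\theta)\eps}$ and $z=u$ near $\partial B_\eps$. By \eqref{eq:product} we have $z\in GSBD^p(\Omega)$, $J_z\subset J_u\cup J_{\bar u}\cup\partial^*R_\eps$, and
\[
|e(z)|\le|e(u)|+|e(\bar u)|+\frac2{\theta\eps}|u-\bar u|\chi_{A_\eps\sm R_\eps}.
\]
So (H$_4$), \eqref{eq:change1}, and \eqref{eq:change2} give $\F(z,A_\eps)\le3^{p-1}\beta M\theta\eps^k+o(\eps^k)$.

Let $v\in GSBD^p(\Omega)$ be such that $v-\bar u$ has compact support in $B_{(1-\theta)\eps}$. The function $z+v-\bar u$ equals $v$ in $B_{(1-\theta)\eps}$, equals $z$ in a neighborhood of $A_\eps$, and is admissible for $\mF(u,B_\eps)$. Its energy in $B_\eps$ is $\F(v,B_{(1-\theta)\eps})+\F(z,A_\eps)$. Taking the infimum over $v$, we get
\[
\frac{\mF(u,B_\eps)}{\eps^k}\le\frac{\mF(\bar u,B_{(1-\theta)\eps})}{((1-\theta)\eps)^k}+3^{p-1}\beta M\theta+o(1).
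\]
Let $\eps\to0$ and then $\theta\to0$. Since the hypotheses are symmetric in $u$ and $\bar u$, the lemma follows.
\end{proof}

\section{The global method}\label{sec:global}

For the rest of the paper we fix $u\in GSBD^p(\Omega)$ and set
\[
\mu:=\Ld\lfloor_\Omega+\hd\lfloor_{J_u},\qquad\ub:=\ell_{x_0,u(x_0),\nabla u(x_0)},\qquad\us:=u_{x_0,u^+(x_0),u^-(x_0),\nu_u(x_0)}.
\]
The theorem is a consequence of three lemmas.

\begin{lemma}\label{lem:min}
For $\mu$-a.e.\ $x_0\in\Omega$,
\[
\lim_{\eps\to0}\frac{\F(u,B_\eps(x_0))-\mF(u,B_\eps(x_0))}{\mu\big(\overline{B_\eps(x_0)}\big)}=0 .
\]
\end{lemma}

\begin{lemma}\label{lem:bulk}
For $\Ld$-a.e.\ $x_0\in\Omega$, the quantities $\eps^{-d}\mF(u,B_\eps(x_0))$ and $\eps^{-d}\mF(\ub,B_\eps(x_0))$ have the same lower limit and the same upper limit as $\eps\to0$.
\end{lemma}

\begin{lemma}\label{lem:surf}
For $\hd$-a.e.\ $x_0\in J_u$, the quantities $\eps^{1-d}\mF(u,B_\eps(x_0))$ and $\eps^{1-d}\mF(\us,B_\eps(x_0))$ have the same lower limit and the same upper limit as $\eps\to0$.
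\end{lemma}

We deduce the theorem and then prove Lemma~\ref{lem:min}. The other two lemmas are proved in Sections~\ref{sec:bulk} and~\ref{sec:surf}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By (H$_1$) and (H$_4$), the measure $\F(u,\cdot)$ is absolutely continuous with respect to $\mu$. Put $k=d$ if $x_0\notin J_u$ and $k=d-1$ if $x_0\in J_u$. The two parts of $\mu$ are mutually singular and $J_u$ is rectifiable, so $\mu(B_\eps(x_0))/(\gamma_k\eps^k)\to1$ for $\mu$-a.e.\ $x_0$. The same then holds for closed balls. By the Besicovitch derivation theorem \cite[Theorem~2.22]{AFP} and Lemma~\ref{lem:min},
\[
\frac{\mathrm d\F(u,\cdot)}{\mathrm d\mu}(x_0)=\lim_{\eps\to0}\frac{\F(u,B_\eps(x_0))}{\gamma_k\eps^k}=\lim_{\eps\to0}\frac{\mF(u,B_\eps(x_0))}{\gamma_k\eps^k}\qquad\text{for $\mu$-a.e.\ }x_0 .
\]
By Lemma~\ref{lem:bulk} the last limit is $f(x_0,u(x_0),\nabla u(x_0))$ for $\Ld$-a.e.\ $x_0\in\Omega$. By Lemma~\ref{lem:surf} it is $g(x_0,u^+(x_0),u^-(x_0),\nu_u(x_0))$ for $\hd$-a.e.\ $x_0\in J_u$. Integration over $B$ with respect to $\mu$ gives the formula.
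\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
The quotient is nonnegative. Fix $t>0$, and let $E$ be the set of points that are centers of arbitrarily small balls $B\subset\subset\Omega$ with
\[
\mF(u,B)<\F(u,B)-t\mu(\overline B).
\]
It suffices to show that the outer measure $\mu^*(E)$ vanishes.

Let $\delta>0$. By the Vitali covering theorem for Radon measures \cite[Theorem~2.8]{Mat}, there are finitely many such balls $B^1,\dots,B^n$, with disjoint closures and radii less than $\delta$, such that $\sum_i\mu(\overline{B^i})\ge\frac12\mu^*(E)$. Choose $w_i\in GSBD^p(\Omega)$ with compact support in $B^i$ and $\F(u+w_i,B^i)\le\F(u,B^i)-t\mu(\overline{B^i})$. Then $w^\delta:=\sum_iw_i$ belongs to $GSBD^p(\Omega)$, and
\begin{equation}\label{eq:gain}
\F(u+w^\delta,\Omega)\le\F(u,\Omega)-\tfrac t2\mu^*(E).
\end{equation}
By \eqref{eq:gain} and (H$_4$), the quantities $\|e(w^\delta)\|_{L^1(\Omega)}$ and $\hd(J_{w^\delta})$ are bounded independently of $\delta$.

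Fix $\xi\in\Sd$ and $\varrho>0$. The chords of $B^i$ in direction $\xi$ have length at most $2\delta$, and $w^\delta$ vanishes near their ends. On almost every chord, $|w^\delta\cdot\xi|$ is therefore bounded by the oscillation of $w^\delta\cdot\xi$. Applying Lemma~\ref{lem:slice} in each $B^i$ and summing, we obtain
\[
\big|\{|w^\delta\cdot\xi|>\varrho\}\big|\le2\delta\Big(\hd(J_{w^\delta})+\frac1\varrho\int_\Omega|e(w^\delta)|\dx\Big).
\]
Hence $w^\delta\to0$ in measure as $\delta\to0$. Now (H$_2$) and \eqref{eq:gain} give $\mu^*(E)=0$.
\end{proof}

\section{The bulk density}\label{sec:bulk}

By Lemma~\ref{lem:grad} and differentiation of measures, $\Ld$-a.e.\ $x_0\in\Omega$ has the following properties. The function $w:=u-\ub$ satisfies $e(w)=e(u)-e(u)(x_0)$ and $J_w=J_u$, and on the cubes $Q_\eps:=x_0+(-\eps,\eps)^d$ we have
\begin{gather}
\int_{Q_\eps}|e(w)|^p\dx+\hd(J_w\cap Q_\eps)=o(\eps^d),\label{eq:bulk1}\\
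\big|Q_\eps\cap\{|w|>\varrho\eps\}\big|=o(\eps^d)\qquad\text{for every }\varrho>0.\label{eq:bulk2}
\end{gather}
We fix such a point.

\begin{lemma}[Blow-up at points of differentiability]\label{lem:blowbulk}
There are bounded sets $\omega_\eps$ with
\[
P(\omega_\eps)=o(\eps^d),\qquad\int_{B_\eps\sm\omega_\eps}|u-\ub|^p\dx=o(\eps^{d+p}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bulk1} and H\"older's inequality, $Q_\eps$ is good for $w$ and $\tau_{Q_\eps}=o(\eps)$. By \eqref{eq:bulk2}, for every $\varrho>0$ and all small $\eps$ we can apply Lemma~\ref{lem:rigid}(ii) with $b=0$ and $t=\varrho\eps$. Hence $\sup_{Q_\eps}|a_{Q_\eps}|=o(\eps)$. The claim now follows from Proposition~\ref{prop:KP} and \eqref{eq:bulk1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
Let $\theta\in(0,\frac14)$. By \eqref{eq:bulk1}, both $\eps^{-d}\Gr(u,A_\eps)$ and $\eps^{-d}\Gr(\ub,A_\eps)$ tend to
\[
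\gamma_d\big(1-(1-\theta)^d\big)\big(1+|e(u)(x_0)|^p\big)\le C\big(1+|e(u)(x_0)|^p\big)\theta .
\]
By Lemma~\ref{lem:blowbulk} and \eqref{eq:per}, the hypotheses of Lemma~\ref{lem:change} hold with $k=d$ and $R_\eps:=\omega_\eps\cap A_\eps$.
\end{proof}

\section{The surface density}\label{sec:surf}

At $\hd$-a.e.\ $x_0\in J_u$ we have, with $\nu:=\nu_u(x_0)$,
\begin{gather}
\hd(J_u\cap B_\eps)=\gamma_{d-1}\eps^{d-1}+o(\eps^{d-1}),\qquad\int_{B_\eps}|e(u)|^p\dx=o(\eps^{d-1}),\label{eq:surf1}\\
\hd\big(\{x\in J_u\cap B_\eps\colon|(x-x_0)\cdot\nu|>\varrho\eps\}\big)=o(\eps^{d-1})\qquad\text{for every }\varrho>0.\label{eq:surf2}
\end{gather}
Indeed, $\nu_u^\perp$ is almost everywhere the approximate tangent plane of $J_u$ (see \cite[Theorem~2.83]{AFP}), and $|e(u)|^p\Ld$ is singular with respect to $\hd\lfloor_{J_u}$. We fix such a point and $\theta\in(0,\frac14)$, and we introduce the slab
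\[
S_\eps:=\{x\in\Rd\colon|(x-x_0)\cdot\nu|\le\theta\eps\}.
\]

\begin{lemma}[Blow-up at jump points]\label{lem:blowsurf}
There are bounded sets $\omega_\eps$ with
\[
P(\omega_\eps)=o(\eps^{d-1}),\qquad\int_{B_\eps\sm(S_\eps\cup\omega_\eps)}|u-\us|^p\dx=o(\eps^{d-1+p}).
\]
\end{lemma}

\begin{proof}
Let $Q^\pm$ be open cubes of side $2$, centered at $\pm(1+\theta)\nu$, with two faces orthogonal to $\nu$. The two cubes $x_0+\eps Q^\pm$ cover $B_\eps\sm S_\eps$ and do not meet $S_\eps$. We treat $Q_\eps:=x_0+\eps Q^+$. The other cube is handled in the same way, and $\omega_\eps$ is the union of the two exceptional sets.

On $Q_\eps$ the difference $u-\us$ equals $w:=u-u^+(x_0)$. Put $\sigma:=1-\frac1p>0$. By \eqref{eq:surf2} we have $\hd(J_w\cap Q_\eps)=o(\eps^{d-1})$, so $Q_\eps$ is good for $w$. By \eqref{eq:surf1} and H\"older's inequality, $\tau_{Q_\eps}=o(\eps^\sigma)$. Write $a_\eps:=a_{Q_\eps}$. Proposition~\ref{prop:KP} and \eqref{eq:surf1} give sets $\omega^+_\eps\subset Q_\eps$ with
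\[
P(\omega_\eps^+)=o(\eps^{d-1}),\qquad\int_{Q_\eps\sm\omega^+_\eps}|w-a_\eps|^p\dx=o(\eps^{d-1+p}).
\]
Since $d+\sigma p=d-1+p$, it remains to show that $\sup_{Q_\eps}|a_\eps|=o(\eps^\sigma)$. For this it suffices to prove
\begin{equation}\label{eq:rate}
|a_\eps(x_0)|=o(\eps^\sigma),\qquad\eps|\nabla a_\eps|=o(\eps^\sigma).
\end{equation}

By the definition of $u^+(x_0)$, we have $|Q_\eps\cap\{|w|>t\}|=o(\eps^d)$ for every $t>0$. Moreover, $Q_\eps$ contains more than half of $Q_{\eps/2}$. Parts (ii) and (iii) of Lemma~\ref{lem:rigid} therefore give
\begin{equation}\label{eq:steps}
\|a_\eps\|_{Q_\eps}\to0,\qquad\|a_\eps-a_{\eps/2}\|_{Q_\eps}=o(\eps^\sigma).
\end{equation}
The distance from $x_0$ to $Q_\eps$ is less than $r_{Q_\eps}$, so $|a(x_0)|\le\|a\|_{Q_\eps}$ for every affine $a$. Hence $a_\eps(x_0)\to0$, and
\[
|a_\eps(x_0)|\le\sum_{j\ge0}\big|a_{2^{-j}\eps}(x_0)-a_{2^{-j-1}\eps}(x_0)\big|\le o(\eps^\sigma)\sum_{j\ge0}2^{-j\sigma}=o(\eps^\sigma).
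\]
Next let $h(\eps):=\eps^{1/p}|\nabla a_\eps|$. By \eqref{eq:steps}, $h$ is bounded on $[\eps_0/2,\eps_0]$ for every small $\eps_0$, and
\[
h(\eps/2)\le2^{-1/p}h(\eps)+o(1).
\]
Iterating this inequality shows that $h$ is bounded near $0$. Taking upper limits in it then gives $h(\eps)\to0$. This proves \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surf}]
By \eqref{eq:surf1}, both $\eps^{1-d}\Gr(u,A_\eps)$ and $\eps^{1-d}\Gr(\us,A_\eps)$ tend to
\[
\gamma_{d-1}\big(1-(1-\theta)^{d-1}\big)\le C\theta .
\]
The set $S_\eps\cap A_\eps$ is empty if $d=1$. Otherwise its boundary consists of two equatorial bands of height $2\theta\eps$ and two flat rings of width at most $2\theta\eps$. In either case $P(S_\eps\cap A_\eps)\le C\theta\eps^{d-1}$. By Lemma~\ref{lem:blowsurf} and \eqref{eq:per}, the hypotheses of Lemma~\ref{lem:change} hold with $k=d-1$ and $R_\eps:=(S_\eps\cup\omega_\eps)\cap A_\eps$.
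\end{proof}

\end{document}
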